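\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\f}{\mathbb F}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}[lem]{Example}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{qu}[lem]{Question}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Subgroups that Force Largeness in Deficiency 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a residually finite group of deficiency 1 which contains
$\z\times\z$ is large, unless it is the fundamental group of the torus or the
Klein bottle. Nothing is assumed about the relators or the Betti numbers. This
follows from a theorem on arbitrary groups of deficiency 1: if the profinite
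completion has a finitely generated pro-$p$ subgroup with non-zero Schur
multiplier, then the group is large or its largest residually finite quotient
is one of these two groups. Button's theorem on presentations with a commutator
relator is a special case. We give applications to Baumslag--Solitar subgroups,
the Tits alternative and 1 relator groups.
\end{abstract}

\section{Introduction}

Following Pride \cite{pr}, a finitely generated group is called large when one
of its finite index subgroups maps onto a non-abelian free group. By
B.\,Baumslag and Pride \cite{bp}, two more generators than relators is enough
for this. One more is not, as the soluble Baumslag--Solitar groups show. We will
say that a group has deficiency 1 if it has some finite presentation with
exactly one more generator than relators.

The first general criteria for such a group to be large asked for a relator of
a special shape. Gromov \cite{gr} and St\"ohr \cite{st} dealt with a relator
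that is a proper power. Button's main theorem in \cite{bu} (Theorem 3.6) deals
with a relator that is a commutator. Write $R_G$ for the intersection of the
finite index subgroups of $G$. His conclusion is that $G$ is large or
$G/R_G=\z\times\z$, the second alternative covering both $\z\times\z$ and the
groups he calls NARA.

It is natural to want a hypothesis on the group instead of the presentation,
such as the existence of a subgroup $\z\times\z$. Button obtained this for
mapping tori of free group endomorphisms (\cite{bu} Corollary 4.6), using
M.\,Hall's theorem to turn the subgroup into a relator in a finite cover. In
the same class he showed that any Baumslag--Solitar subgroup of infinite index
will do, provided that the virtual first Betti number is at least 2 (\cite{bu}
Theorem 4.7). Other classes have been treated by using their particular
structure: see \cite{clr} for 3-manifolds with boundary, \cite{bu2} for LERF
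groups and 1 relator groups of height 1, \cite{hw} with \cite{ag} for
hyperbolic free by cyclic groups, and the preprint \cite{oa2} for hyperbolic
1 relator groups. Consequences of largeness are established for wider classes
in \cite{bu3} and \cite{nb}.

Here we remove the need for any such structure. Largeness of a finitely
presented group $G$ depends only on its profinite completion $\widehat G$ by
\cite{la}, and that is where our hypothesis is placed. The main result is
Theorem \ref{main}:
\begin{quote}
\emph{Let $G$ have deficiency 1. Suppose that for some prime $p$ there is a
finitely generated pro-$p$ subgroup $S$ of $\widehat G$ with
$H_2(S;\z_p)\neq 0$. Then $G$ is large, or $G/R_G$ is $\z\times\z$ or the Klein
bottle group.}
\end{quote}
For instance $S$ could be $\z_p\times\z_p$ or the pro-$p$ completion of a closed
orientable surface group of any positive genus, and it need not come from a
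subgroup of $G$. The conclusion also holds whenever $G/R_G$ contains
$\z\times\z$ (Corollary \ref{zz}).

In Section 2 we give the basic argument in its simplest form, which already
extends Button's theorem to products of commutators. It rests on Howie's
criterion \cite{ho} and on the principle that lifting a torus to finite covers
creates homology, which is familiar from 3-manifolds \cite{lu}. Section 3
carries the argument over to closed subgroups of $\widehat G$. Section 4 is
about the Alexander modules of a group that is not large, and uses a method of
Borisov and Sapir \cite{bs} for making finite quotients. In Section 5 we prove
the main theorem and describe the subgroups of $G/R_G$ that contain no
non-abelian free group. Section 6 specialises to residually finite groups,
where both of Button's results on mapping tori now hold in general.

We do not prove the statement that one would most like, namely that every
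residually finite group of deficiency 1 is large or soluble. In particular we
still need virtual first Betti number at least 2 to make use of a subgroup
$BS(1,k)$ with $|k|\geq 2$. This is discussed at the end.

\section{A Condition for Largeness}

Throughout, $G$ has a fixed deficiency 1 presentation with 2-complex $X$, and
$X_H$ is the cover belonging to $H\leq G$. We write $H\leq_f G$ for a finite
index subgroup and $\beta_1$ for the first Betti number, which does not decrease
on passing to finite index subgroups. If $H\leq_f G$ then $X_H$ has Euler
characteristic zero, so over any field $\f$
\begin{equation}\label{euler}
\dim H_2(X_H;\f)=\dim H_1(H;\f)-1.
\end{equation}
As there are no 3-cells, an element of $H_2(X_H;\f)$ is the same thing as a
cellular 2-cycle.

Our only source of largeness is the following result from \cite{ho} Section 2.
For this formulation see \cite{bu} Theorem 2.1 and the note after it.

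\begin{thm}[Howie]
Let $H$ be finitely presented and let $\phi:H\to\z$ be onto. If
$H_1(\ker\phi;\f_p)$ has positive rank as an $\f_p[t^{\pm1}]$-module for some
prime $p$, then $H$ is large.
\end{thm}

\begin{co}\label{howie}
If $G$ is not large then $H_2(X_{\ker\phi};\f_p)=0$ for all $H\leq_f G$, all
non-zero $\phi:H\to\z$ and all primes $p$.
\end{co}
\begin{proof}
The chain complex of $X_{\ker\phi}$ is free over the principal ideal domain
$\f_p[t^{\pm1}]$, with Euler characteristic zero, and its $H_0$ is a torsion
module. So $H_2$ is free of the same rank as $H_1$, and this rank is zero.
\end{proof}

For a finite cover $X_L\to X_H$, the transfer $\tau$ sends each cell to the sum
of its lifts. It is injective on 2-cycles, and following it by the projection
is multiplication by $[H:L]$. A cycle in the image of $\tau$ has the same
coefficient on all lifts of a given cell, so it is easy to see when a cycle is
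new.

\begin{thm}\label{chain}
Suppose that one relator in a deficiency 1 presentation $\langle F_n|R\rangle$
of $G$ lies in the commutator subgroup of
$\langle w_1,\ldots,w_k\rangle\leq F_n$, where $k\geq2$. If there is a strictly
descending chain $G=H_0>H_1>\ldots>H_{k-1}$ of finite index subgroups, all
containing $w_1,\ldots,w_k$, then $G$ is large.
\end{thm}
\begin{proof}
If $H\leq G$ contains the $w_i$ then these lift to loops at the base vertex of
$X_H$. Hence the lift $z_H$ of our relator's 2-cell at that vertex is by itself
a cycle. In particular $\beta_1(G)\geq2$ by (\ref{euler}). Being a single cell,
$z_{H_{j+1}}$ is not a transfer from $X_{H_j}$, so
$\beta_1(H_{j+1})>\beta_1(H_j)$. Thus $\beta_1(H_{k-1})\geq k+1$ and some
non-zero $\phi:H_{k-1}\to\z$ kills every $w_i$. Now $z_{\ker\phi}$ is a non-zero
cycle and Corollary \ref{howie} applies.
\end{proof}

Note: the last step is that of \cite{bu} Theorem 3.1 and \cite{bu2}
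Theorem 2.1. For a relator $[u,v]$, Theorem \ref{chain} says that $G$ is large
or every finite quotient is generated by the commuting elements $u$ and $v$.
Since $\beta_1(G)\geq2$, this recovers \cite{bu} Theorem 3.6.

\section{The Profinite Completion}

We use standard facts on profinite groups from \cite{rz} and \cite{se}.
Homomorphisms and (co)homology of profinite groups are continuous, and $d(S)$
is the least number of topological generators of $S$. An open subgroup $U$ of
$\widehat G$ is the completion of its inverse image $H\leq_f G$, and we put
$X_U=X_H$ and $\beta_1(U)=\beta_1(H)$. Thus $\beta_1(U)$ is the rank of
$\Hom(U,\z_p)$. For a closed subgroup $S$ of $\widehat G$ and
$\Lambda=\z/p^k\z$ or $\z_p$ we define
\[Z(S;\Lambda)=\varprojlim_{U\geq S}H_2(X_U;\Lambda),\]
where $U$ runs over the open subgroups containing $S$. Its elements are the
families $(z_U)$ of 2-cycles that are compatible under projection.

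\begin{lem}\label{hopf}
There is a surjection from $Z(S;\Lambda)$ to $H_2(S;\Lambda)$.
\end{lem}
\begin{proof}
Let $\Lambda=\z/p^k\z$ and $U=\widehat H$. The natural maps
$H^2(U;\Lambda)\to H^2(H;\Lambda)\to H^2(X_U;\Lambda)$ are injective, the first
by \cite{se} I.2.6 and the second because a $K(H,1)$ is obtained from $X_U$ by
adding cells of dimension at least 3. Dually $H_2(X_U;\Lambda)$ maps onto
$H_2(U;\Lambda)$. These groups are finite, so surjectivity survives the inverse
limit over $U$, and then over $k$.
\end{proof}

\begin{prop}\label{kernel}
Suppose that $G$ is not large. Let $U$ be open in $\widehat G$, let
$\psi:U\to\z_p$ be non-zero and let $S$ be a closed subgroup of $\ker\psi$. Then
$Z(S;\f_p)$ and $Z(S;\z_p)$ are zero, and the maximal pro-$p$ quotient of $S$ is
a free pro-$p$ group.
\end{prop}
\begin{proof}
Take $z\in Z(S;\f_p)$ and an open subgroup $V=\widehat H$ with $S\leq V\leq U$.
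We show that $z_V=0$. The group $A=\psi(H)$ is non-trivial, free abelian of
finite rank, and dense in $\psi(V)\cong\z_p$. The second boundary map of the
cover of $X_V$ with deck group $A$ is given by a matrix $\partial$ over
$\f_p[A]$. By Corollary \ref{howie} it becomes injective when specialised along
a surjection $A\to\z$. Hence $\partial$ has a non-zero minor whose size is the
number of 2-cells of $X_V$.

The open subgroups $V_k=V\cap\psi^{-1}(p^k\psi(V))$ contain $S$. The inverse
limit of the chain complexes of the $X_{V_k}$ is free over
$\f_p[[\psi(V)]]\cong\f_p[[T]]$, with the same matrix $\partial$. This ring is a
domain, and it contains $\f_p[A]$ because finitely many distinct elements of
$\z_p$ stay distinct modulo a high power of $p$. So $\partial$ is injective
here too. The cycle $(z_{V_k})_{k\geq0}$ is therefore zero, and $z_V=0$.

A non-zero element of $Z(S;\z_p)$ could be divided by a power of $p$ until some
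coefficient was a unit, and would then reduce to a non-zero element of
$Z(S;\f_p)$. Finally $H^2(S;\f_p)=0$ by Lemma \ref{hopf}. Inflation from the
maximal pro-$p$ quotient is injective on $H^2$, and a pro-$p$ group with
vanishing $H^2(\,\cdot\,;\f_p)$ is free.
\end{proof}

We can now give the profinite form of Theorem \ref{chain}. The cycles no longer
have bounded support, so we use their integrality instead.

\begin{prop}\label{index}
Suppose that $G$ is not large and that $S$ is a finitely generated closed
subgroup of $\widehat G$ with $H_2(S;\z_p)\neq0$. Then there is an open subgroup
$U\geq S$ with $\beta_1(U)\geq2$ such that $[U:V]$ is prime to $p$ for every
open $V$ between $S$ and $U$.
\end{prop}
\begin{proof}
By Lemma \ref{hopf} there is a non-zero $z\in Z(S;\z_p)$. For any open $U\geq S$,
Proposition \ref{kernel} shows that restriction from $\Hom(U,\z_p)$ to
$\Hom(S,\z_p)$ is injective, so $\beta_1(U)\leq d(S)$. We can therefore choose
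$W\geq S$ open with $\beta_1(W)$ maximal and $z_W\neq0$. Then $\beta_1(W)\geq2$
by (\ref{euler}).

If $V$ is open and $S\leq V\leq W$ then $\beta_1(V)=\beta_1(W)$, so by
(\ref{euler}) the transfer $H_2(X_W;\q_p)\to H_2(X_V;\q_p)$ is onto. Write
$z_V=\tau(y)$ and project to get $z_W=[W:V]y$. Thus
\[[W:V]\,z_V=\tau(z_W).\]
The coefficients of $z_V$ lie in $\z_p$, so $[W:V]$ divides every coefficient of
$z_W$ in $\z_p$. This bounds the power of $p$ in $[W:V]$, and we take for $U$ a
subgroup $V$ for which that power is greatest.
\end{proof}

\section{Alexander Modules}

In this section $G$ is not large. We regard $\Gamma=G/R_G$ as a subgroup of
$\widehat G$. Fix a surjection $\chi:G\to\z$, extend it to
$\chi:\widehat G\to\widehat\z$, and let $P$ be the kernel of the extension. Put
$N=\Gamma\cap P$, so that $\Gamma=N\rtimes\z$. By Proposition \ref{kernel},
\begin{equation}\label{free}
\mbox{every closed subgroup of $P$ has free maximal pro-$p$ quotient, for all
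$p$.}
\end{equation}
An element of finite order in $\widehat G$ would lie in $P$, so $\widehat G$ and
$\Gamma$ are torsion free.

Given an open subgroup $U=\widehat H$, let $K$ be the kernel of $\chi$ on $H$ and
choose $t$ with $H=K\rtimes\langle t\rangle$. The image of $K$ in $\widehat G$
is $N\cap U$, which is dense in $P\cap U$. The Alexander module $M_U=K/K'$ is
finitely generated over $\z[t^{\pm1}]$.

\begin{lem}\label{good}
The abelian group $M_U$ is torsion free of finite rank $r_U$. For all but
finitely many primes $p$ we have $M_U\otimes\z_p\cong\z_p^{r_U}$, and $K\to M_U$
extends to a surjection $P\cap U\to M_U\otimes\z_p$.
\end{lem}
\begin{proof}
We have $H_2(X_K;\f_p)=0$ for every $p$, so $M_U$ is torsion free by the
universal coefficient theorem. The second boundary map of $X_K$ is injective
modulo $p$ and hence over $\q(t)$. Counting ranks, $M_U\otimes\q$ is a torsion
$\q[t^{\pm1}]$-module. So $M_U$ has finite rank and is killed by a non-zero
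integer polynomial in $t$.

If $p$ divides neither extreme coefficient of that polynomial then
$M_U\otimes\z_p$ is finitely generated over $\z_p$, so it is free of rank $r_U$.
The action of $\langle t\rangle$ on it extends to $\widehat\z$. The natural map
from $H$ to the profinite group $(M_U\otimes\z_p)\rtimes\widehat\z$ has dense
image, so it extends to a surjection from $U$, which we restrict to $P\cap U$.
\end{proof}

We call these primes good for $U$. As $M_U$ embeds in $M_U\otimes\z_p$, the map
$K\to M_U$ factors through $N\cap U$. If $V\leq U$ is open then the image of
$M_V$ has finite index in $M_U$, so $r_V\geq r_U$. The next lemma uses the
argument for (vii) in \cite{bu} Proposition 3.4.

\begin{lem}\label{survive}
Any $g\neq1$ in $N\cap U$ lies in an open subgroup $V\leq U$ such that $g$ is
non-zero in $M_V$.
\end{lem}
\begin{proof}
Take an open normal subgroup $W$ of $U$ with $g\notin W$ and let
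$V=W\langle g\rangle$. The map from $N\cap V$ to the cyclic group $V/W$ factors
through $M_V$ and does not kill $g$.
\end{proof}

\begin{prop}\label{tits}
Let $L$ be a subgroup of $N$ that does not embed in $\q$. Then for some open $U$
the image of $L\cap U$ in $M_U$ has rank at least 2. Moreover $L$ contains the
free group $F_2$.
\end{prop}
\begin{proof}
Suppose that all these images have rank at most 1. By Lemma \ref{survive} there
are $U$ and $h\in L\cap U$ with $h$ non-zero in $M_U$. Given $g\neq1$ in
$L\cap U$, take $V\leq U$ as in that lemma. A positive power of $h$ lies in $V$,
and it is non-zero in $M_V$ because it is non-zero in $M_U$. So a non-zero
multiple of it equals a non-zero multiple of $g$ in $M_V$, and on mapping to
$M_U$ we see that $g$ is non-zero there. Hence $L\cap U$ embeds in $M_U$ with
rank 1. Every finitely generated subgroup of $L$ is now torsion free and
virtually cyclic, thus cyclic. So $L$ embeds in $\q$, a contradiction.

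Now take $U$ with image of rank at least 2 and a prime $p$ that is good for $U$.
The closure of $L\cap U$ maps onto $\z_p\times\z_p$, so by (\ref{free}) it maps
onto every 2 generator pro-$p$ group. One of these is the closure in
$SL_2(\z_p)$ of the free group generated by
$\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$. The image of
$L\cap U$ is dense in this group, so it is not virtually soluble. It contains
$F_2$ by the Tits alternative in characteristic zero \cite{ti}, and hence so
does $L$.
\end{proof}

Our main theorem concerns a single prime, which might not be good. To reach the
remaining primes we build finite quotients in which $t$ acts as a power of
Frobenius, an idea from \cite{bs}. We need a theorem of Hrushovski, which is
Corollary 0.2 of \cite{va}, in the following affine form.

\begin{thm}[Hrushovski]\label{hru}
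Let $\mathcal A$ and $\mathcal B$ be finitely generated $\f_\ell$-algebras that
are domains after tensoring with $\overline\f_\ell$, and let
$\iota,\sigma:\mathcal A\to\mathcal B$ be injective homomorphisms. For any
non-zero $b\in\mathcal B$ there are a power $q$ of $\ell$ and a homomorphism
$f:\mathcal B\to\overline\f_\ell$ such that $f(b)\neq0$ and
$f(\sigma a)=f(\iota a)^q$ for all $a\in\mathcal A$.
\end{thm}

\begin{prop}\label{primes}
If $N$ does not embed in $\q$ then, for every open $U$ and every prime $p$, the
closure of the commutator subgroup $U'$ has order divisible by $p$.
\end{prop}
\begin{proof}
We are free to shrink $U=\widehat H$, so by Proposition \ref{tits} we may assume
that $r=r_U\geq2$. By Dirichlet's theorem there is a prime $\ell\geq7$, good for
$U$, with $\ell\equiv1$ mod $p$. The group $SL_2(\f_\ell)$ is perfect and its
order is divisible by $p$, so it is enough to find a finite quotient of $H$
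containing it.

The maximal pro-$\ell$ quotient $\Phi$ of $P\cap U$ is free by (\ref{free}). Its
rank is $r$, because it maps onto $\z_\ell^r$ and its Frattini quotient is an
image of $M_U/\ell M_U$. Let $\mathcal R\cong\f_\ell[[z_1,\ldots,z_{3r}]]$ be the
completed local ring of the variety $SL_2^r$ at the identity. The kernel of
$SL_2(\mathcal R)\to SL_2(\f_\ell)$ is a pro-$\ell$ group, so sending a basis of
$\Phi$ to the $r$ generic matrices defines $\rho:\Phi\to SL_2(\mathcal R)$.
Every homomorphism from $\Phi$ to that kernel is the composite of $\rho$ with a
unique continuous endomorphism of $\mathcal R$. Applying this to conjugation by
$t$ and by $t^{-1}$ gives an automorphism $\sigma$ of $\mathcal R$ with
\[\rho(tgt^{-1})=\sigma(\rho(g))\qquad\mbox{for all }g\in K.\]

Let $t$ and $y_1,\ldots,y_e\in K$ generate $H$ and put
$Y=\{t^jy_it^{-j}:|j|\leq J\}$. For large $J$ the image of $\langle Y\rangle$ is
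dense in $\Phi$, and $H$ has a presentation on $Y\cup\{t\}$ whose relators are
words in $Y$ and $tYt^{-1}$. Let $\mathcal A\subseteq\mathcal R$ be generated by
the entries of the matrices $\rho(Y)$, and let $\mathcal B$ be generated by
$\mathcal A$ and $\sigma\mathcal A$. Since $\mathcal R\otimes\overline\f_\ell$
is a domain, Theorem \ref{hru} applies with $\iota$ the inclusion. For any $f$
and $q$ that it provides, $\f=f(\mathcal B)$ is a finite field and
\[y\mapsto f\rho(y)\quad(y\in Y),\qquad t\mapsto(x\mapsto x^q)\]
defines a homomorphism $H\to SL_2(\f)\rtimes\mathrm{Aut}(\f)$. Indeed
$tyt^{-1}$ is sent to $f\sigma\rho(y)=f\rho(tyt^{-1})$, so the relators hold.

It remains to choose $b$. By Dickson's classification (\cite{su} Chapter 3,
Theorem 6.17), a finite subgroup of $SL_2(\overline\f_\ell)$ with no subgroup
isomorphic to $SL_2(\f_\ell)$ is metabelian or is binary tetrahedral, octahedral
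or icosahedral. It therefore satisfies the law
$w=[[x_1,x_2],[x_3,x_4]]^{120}$. On the other hand two generic matrices generate
a free group of rank 2, because $SL_2(\f_\ell(x))$ contains $F_2$. So $w$ is not
a law in $\rho(\Phi)$, nor in its dense subgroup $\rho\langle Y\rangle$. Choose
$g_1,\ldots,g_4\in\langle Y\rangle$ with $\rho(w(g_1,\ldots,g_4))\neq I$ and let
$b$ be a non-zero entry of the difference. Then $w$ is not a law in
$f\rho\langle Y\rangle$, so this group contains $SL_2(\f_\ell)$.
\end{proof}

\section{Subgroups of Deficiency 1 Groups}

We now come to the main result.

\begin{thm}\label{main}
Let $G$ have deficiency 1 and suppose that, for some prime $p$, there is a
finitely generated pro-$p$ subgroup $S$ of $\widehat G$ with
$H_2(S;\z_p)\neq0$. Then exactly one of the following holds:\\
(i) $G/R_G$ is $\z\times\z$ or the Klein bottle group.\\
(ii) $G$ is large.
\end{thm}
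\begin{proof}
In case (i) no finite index subgroup has first Betti number above 2, so $G$ is
not large. Now suppose that $G$ is not large, and keep the notation of
Section 4. By Proposition \ref{index}, every small enough open subgroup $U\geq S$
has $S$ as a Sylow $p$-subgroup and has $b=\beta_1(U)\geq2$.

We first show that $M_U/pM_U$ has dimension 1 for each such $U=\widehat H$. Let
$A\cong\z^b$ be the free abelianisation of $H$ and $\Lambda=\f_p[A]$. After we
collapse a maximal tree of $X_U$, the cover with deck group $A$ has chain complex
\[\Lambda^m\stackrel{\partial_2}{\longrightarrow}\Lambda^{m+1}
\stackrel{\partial_1}{\longrightarrow}\Lambda,\]
where $\partial_1$ has entries $g_j-1$ for generators $g_0,\ldots,g_m$ of $A$.
As $\partial_1\partial_2=0$, the signed maximal minors of $\partial_2$ are
$\Delta(g_j-1)$ for some $\Delta$ in the field of fractions. The $g_j-1$ have no
common factor because $b\geq2$, so $\Delta\in\Lambda$.

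If $\Delta$ is not a unit then, again because $b\geq2$, it vanishes at
infinitely many characters $\xi:A\to\overline\f_p^{\,*}$. Each has finite order
prime to $p$ and has $H_2(X_U;\xi)\neq0$. Let $V\leq U$ be the common kernel of
$d(S)$ of them. The homology of $X_V$ over $\overline\f_p$ is the direct sum of
the twisted homology groups of $X_U$ over all characters of $U/V$, so
(\ref{euler}) gives $\dim H_1(V;\f_p)>d(S)$. But $V$ is normal in $U$ with index
prime to $p$. So $S$ is a Sylow $p$-subgroup of $V$ and maps onto $H_1(V;\f_p)$,
a contradiction. Thus $\Delta$ is a unit. On specialising along $\chi$, the
highest common factor of the minors becomes $t-1$. This is the order of the
$\f_p[t^{\pm1}]$-module $M_U/pM_U$, which therefore has dimension 1.

It follows that $H^1(P\cap U;\f_p)$ has dimension at most 1. The direct limit of
these spaces over $U$ is $H^1(P\cap S;\f_p)$, so $P\cap S$ is procyclic. Now fix
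$U$ and consider the surjection $\pi:U\to A\otimes\z_p=\z_p^b$. The Sylow
subgroup $S$ maps onto $\z_p^b$, and $\chi|_S$ factors through $\pi$, so
$P\cap S$ maps onto a copy of $\z_p^{b-1}$. A surjection from a procyclic
pro-$p$ group to an infinite group is injective. Hence $\pi$ is injective on
$P\cap S$, and so on $S$. Consequently $\ker\pi$ has order prime to $p$. As it
contains $U'$, Proposition \ref{primes} tells us that $N$ embeds in $\q$.

We now have $\Gamma=N\rtimes\z$, with the generator acting on $N$ as
multiplication by some $\lambda\in\q^*$. A finite index subgroup of $\Gamma$ has
first Betti number at least 2, so $N\neq1$ and $\lambda=\pm1$. Since $N$ is
finitely generated over $\z[\lambda^{\pm1}]=\z$, it is infinite cyclic and we
are in case (i).
\end{proof}

Note: if a relator is $[u,v]$ and $G$ is not large then, by Corollary
\ref{howie}, no non-zero homomorphism to $\z$ kills both $u$ and $v$. As
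$\beta_1(G)\geq2$, they are independent in rational homology. The closure of
$\langle u,v\rangle$ then contains $\z_p\times\z_p$, so Theorem \ref{main}
includes \cite{bu} Theorem 3.6.

An arbitrary copy of $\z\times\z$ in a profinite group can have procyclic
closure, so some care is needed in passing to subgroups of $G/R_G$. The
Alexander modules take care of this, and they let us treat all subgroups that do
not contain $F_2$ at once.

\begin{thm}\label{small}
Suppose that $G$ has deficiency 1 and is not large, and that $\Gamma=G/R_G$ is
neither $\z\times\z$ nor the Klein bottle group. If $B\leq\Gamma$ does not
contain $F_2$ then one of the following holds:\\
(i) $B$ embeds in $\q$.\\
(ii) $B=L\rtimes\langle s\rangle$, where $L$ is a non-trivial subgroup of $\q$
on which $s$ acts as multiplication by a rational $\lambda\neq\pm1$. In this
case $\beta_1(H)=1$ for all $H\leq_f G$.
\end{thm}
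\begin{proof}
By Proposition \ref{tits}, $L=B\cap N$ embeds in $\q$. If $L$ is trivial or
equal to $B$ then we have (i). Otherwise $B=L\rtimes\langle s\rangle$ with
$\chi(s)\neq0$, and $s$ acts as some $\lambda\in\q^*$. Suppose that
$\lambda=\pm1$, or that some open subgroup has first Betti number at least 2. We
will find $\z_p\times\z_p$ in $\widehat G$, contrary to Theorem \ref{main}.

By Lemma \ref{survive} there is an open $U$ such that $L\cap U$ has non-zero
image in $M_U$, and under the second supposition we can take
$\beta_1(U)\geq2$. Replace $s$ by a positive even power lying in $U$, and let
$p$ be good for $U$. The closure of $L\cap U$ is abelian. Its Sylow $p$-subgroup
$D$ is non-trivial by Lemma \ref{good} and free by (\ref{free}), so
$D\cong\z_p$. Let $C\cong\z_p$ be the Sylow $p$-subgroup of the closure of
$\langle s\rangle$. Then $C$ normalises $D$ and $\chi$ is injective on $C$, so
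$S=DC\leq U$ has the form $\z_p\rtimes\z_p$.

If $\lambda=\pm1$ then $C$ centralises $D$ and we are done. Otherwise
$\beta_1(U)\geq2$. As $S$ is not a free pro-$p$ group, Proposition \ref{kernel}
shows that $\Hom(U,\z_p)$ injects into $\Hom(S,\z_p)$. The latter thus has rank
at least 2, which again forces $C$ to centralise $D$.
\end{proof}

Neither case allows $B=\z\times\z$, so we obtain:

\begin{co}\label{zz}
If $G$ has deficiency 1 and $G/R_G$ contains $\z\times\z$, then $G$ is large or
$G/R_G$ is $\z\times\z$ or the Klein bottle group.
\end{co}

Many relations now imply largeness, whether or not they appear among the
relators.

\begin{co}\label{rel}
Let $G$ have deficiency 1 and let $u,v$ generate a non-cyclic subgroup of
$G/R_G$. Suppose that there are non-zero integers $m,n$ such that either\\
(i) $u^m$ commutes with $v^n$, or\\
(ii) $uv^mu^{-1}=v^n$ and $\beta_1(H)\geq2$ for some $H\leq_f G$.\\
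Then $G$ is large or $G/R_G$ is $\z\times\z$ or the Klein bottle group.
\end{co}
\begin{proof}
If not then $\Gamma$ is torsion free and Theorem \ref{small} applies. The
centraliser of a non-trivial element of $\Gamma$ does not contain $F_2$, as
otherwise it would contain $\z\times\z$. The groups in case (ii) of that theorem
have trivial centre, so this centraliser embeds in $\q$. Thus commuting is a
transitive relation on non-trivial elements.

In (i) it follows that $u$ and $v$ commute, so $\langle u,v\rangle$ embeds in
$\q$ and is cyclic. In (ii) it follows that the elements $u^ivu^{-i}$ all
commute, so $\langle u,v\rangle$ is metabelian. It is then cyclic by Theorem
\ref{small}. Both are contradictions.
\end{proof}

\begin{ex}\rm
(i) Corollary \ref{zz} fails if we only ask for $\z\times\z$ to lie in $G$. The
group $BS(2,3)=\langle x,y|xy^2x^{-1}=y^3\rangle$ contains the trefoil group
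$\langle y,xyx^{-1}\rangle$ and hence $\z\times\z$, but here
$G/R_G=\z[1/6]\rtimes\z$.\\
(ii) The coefficients $\z_p$ in Theorem \ref{main} cannot be replaced by $\f_p$,
because the profinite completion of $BS(1,2)$ contains a group
$\z_3\rtimes\z_3$.\\
(iii) Both results fail in deficiency 0, as $\z^3$ shows.
\end{ex}

\section{Residually Finite Groups}

When $R_G$ is trivial our hypotheses refer to $G$ itself. Mapping tori of
endomorphisms of finitely generated free groups are residually finite by
\cite{bs}, so parts (i) and (ii) below contain \cite{bu} Corollary 4.6 and
Theorem 4.7.

\begin{co}\label{rf}
Let $G$ be a residually finite group of deficiency 1, other than $\z\times\z$
and the Klein bottle group. Each of the following implies that $G$ is large:\\
(i) $G$ contains $\z\times\z$.\\
(ii) $G$ contains a Baumslag--Solitar group and $\beta_1(H)\geq2$ for some
$H\leq_f G$.\\
(iii) $G$ has a subgroup that is not metabelian and does not contain $F_2$.\\
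(iv) $G$ is not torsion free.
\end{co}
\begin{proof}
Part (i) is Corollary \ref{zz} and part (ii) is Corollary \ref{rel}. The others
follow from Theorem \ref{small}, since the groups listed there are torsion free
and metabelian.
\end{proof}

Two recent preprints state that a finitely generated 1 relator group with no
Baumslag--Solitar subgroup is hyperbolic \cite{oa1}, and that a hyperbolic
1 relator group is virtually compact special \cite{oa2}. They are used only in
the next corollary.

\begin{co}
Assume the results of \cite{oa1} and \cite{oa2}. Let $G$ be a finitely generated
residually finite 1 relator group with $\beta_1(H)\geq2$ for some $H\leq_f G$.
Then $G$ is large or is $\z\times\z$ or the Klein bottle group.
\end{co}
\begin{proof}
By \cite{bp} we need only consider 2 generators, when $G$ has deficiency 1. If
there is a Baumslag--Solitar subgroup then we use Corollary \ref{rf} (ii). If
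not then $G$ is a non-elementary hyperbolic group that is virtually compact
special, and such groups are large (see \cite{ag}).
\end{proof}

We have not been able to remove the Betti number hypothesis from Corollary
\ref{rf} (ii).

\begin{qu}
Is a residually finite group of deficiency 1 large if it contains $BS(1,k)$ with
infinite index, where $|k|\geq2$?
\end{qu}

The following example suggests that the profinite structure used here will not
be enough to decide this. The tame fundamental group of
$\mathbb P^1\setminus\{0,1,\infty\}$ over $\f_q$ maps onto $\widehat\z$ with a
kernel that satisfies (\ref{free}), by \cite{ess}. It contains the profinite
completion of $BS(1,q)$, with infinite index, as a decomposition group. However
class field theory shows that none of its open subgroups maps onto
$\z_p\times\z_p$.

\end{document}
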